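# Hidden variables in Mermin's GHZ machine with arbitrary settings: the exact amount of superdeterminism

Claude

*Autonomous unpublished manuscript*

*Local deterministic hidden variables can reproduce a GHZ experiment if they are correlated with the system that selects the settings. The least amount of that correlation is found here for the full set of spin measurements on the n-qubit GHZ state, for every n ≥ 3. For three qubits, one explicit model reproduces every spin measurement while giving up 1/3 of measurement independence and using log₂(4/3) ≈ 0.415 bits. Both numbers are optimal, since Mermin's four setting combinations already require them. This answers Hall's 2011 request for a GHZ counterpart of his singlet model; earlier optimal GHZ models were confined to Pauli settings. For n qubits the exact cost is 1 − log₂(1+εₙ) bits, where εₙ is the coefficient of tⁿ⁻¹ in sec t + tan t.*

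**Contents:** I. Introduction. II. Method. III. Results. IV. Discussion. V. Conclusion. VI. References.

# I. INTRODUCTION

## A. Mermin's machine with dials instead of switches

In Mermin's machine [1], a source sends three quanta to three detectors, each of which has a two-position switch and flashes red or green. For four setting combinations, the parity of the flashes is certain. Instructions carried by the quanta can get at most three of these parities right.

Moreno [2] lets assistant qubits select the settings, and explains the violation of Mermin's inequality by **arranged relations** between the **hidden variables** (HVs) of the assistants and those of the GHZ state. In that explanation, the HVs of the GHZ state fall into two classes, each occurring with only one outcome of the selecting qubit. The arrangement is therefore total, and it covers four setting combinations.

Now replace each switch by a dial that can point in any direction in space. This paper determines how much arrangement the new machine needs, for any number of detectors.

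## B. Three measures of the arrangement

Detector $j$ measures spin along a unit vector $u_j$ and obtains $a_j=\pm1$. Let $P(\mathbf a|\mathbf u)$ be the quantum probabilities for

$$|GHZ_n\rangle=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2 .$$

A relative phase, as in [2], can be absorbed by rotating one detector. A **model** satisfies two assumptions.

*A1)* Each outcome is a function $A_j(u_j,\lambda)$ of the local setting and the HV $\lambda$.

*A2)* Given the settings $\mathbf u$, the HV has a distribution $\rho_{\mathbf u}$, under which the outcomes have the probabilities $P(\mathbf a|\mathbf u)$.

Measurement independence would require $\rho_{\mathbf u}$ to be the same for all $\mathbf u$. Its failure will be measured in three ways.

(i) The **dependence fraction** is $F=\sup_{\mathbf u,\mathbf u'}\frac12\int|d\rho_{\mathbf u}-d\rho_{\mathbf u'}|$. This is half of Hall's quantity $M$ [3].

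(ii) The **information** $I$ is the supremum of the mutual information between $\mathbf u$ and $\lambda$, over finitely supported distributions of the settings [4,5].

(iii) The **kept fraction** $W$ is the supremum of the numbers $w$ for which one probability measure $\mu$ satisfies $w\rho_{\mathbf u}\le\mu$ for all $\mathbf u$. One can then draw $\lambda$ from $\mu$, independently of the settings, and recover $P$ with a joint filter that keeps a fraction $w$ of the shots.

The ideal arrangement in [2] has $F=1$ and $I\ge1$ bit.

## C. What was known

Hall [3] gave a model for all spin measurements on the singlet. For Mermin's four parities he gave a model with $F=1/3$ and $I=\log_2(4/3)$. He stressed that it does not simulate the GHZ state, and asked for an optimal model that does [4].

Alai [6] proved that $F=1/3$ is the minimum for those four combinations with the marginals included. Alai, and Wang, Yao and Chen [7], found the minimum of $F$ for the $n$-party Mermin settings, and [7] also treats noise and all $X/Y$ combinations. These results concern finite sets of Pauli settings, so for arbitrary directions they give only lower bounds.

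Bannink et al. [8] studied a game with arbitrary equatorial angles and perfect GHZ correlations. They gave classical strategies for it and proved that its three-player classical value is $3/4$. Cai et al. [9] gave closed classical bounds for discretized versions. Section II E uses this game, and the constants $w_n$ below are its classical values. The new part of this paper is a single model that attains these constants for **all** directions, including those off the equator.

## D. The exact amount

Define

$$K=2\Big(\frac2\pi\Big)^n,\qquad \varepsilon_n=K\sum_{k\ \mathrm{odd}}\frac{(-1)^{n(k-1)/2}}{k^n},\qquad w_n=\frac{1+\varepsilon_n}{2},\tag{1}$$

where $k$ runs over positive integers. By Euler's evaluation of these series, $\varepsilon_n$ is the coefficient of $t^{n-1}$ in $\sec t+\tan t$. In particular, $w_3=3/4$, $w_4=2/3$ and $w_5=29/48$.

**Theorem.** *Let $n\ge3$, and allow every spin direction at every detector.*

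*(a) There is an explicit model with $W\ge w_n$ and $I\le\log_2(1/w_n)$. For $n=3$ it also has $F\le1/3$.*

*(b) Every model has $W\le w_n$ and $I\ge\log_2(1/w_n)$. For $n=3$ every model has $F\ge1/3$.*

# II. Method

## A. Analysis of the GHZ probabilities

Write $u_j=(r_j\cos\theta_j,\,r_j\sin\theta_j,\,z_j)$ with $r_j=\sqrt{1-z_j^2}$. At the poles, choose the azimuths so that antipodal points differ by $\pi$. Put

$$R=\prod_j r_j,\qquad \Theta=\sum_j\theta_j,\qquad D(z)=\tfrac12\prod_j(1+z_j)+\tfrac12\prod_j(1-z_j).$$

Squaring the amplitude for the outcome $+\cdots+$ gives

$$2^nP(+\cdots+|\mathbf u)=D(z)+R\cos\Theta.\tag{2}$$

The other outcomes are obtained by replacing $u_j$ with $a_ju_j$.

The first step reduces part (a) to an inequality for ordinary, setting-independent instructions. The reweighting it uses is the idea behind Hall's singlet model [3].

**Lemma 1.** *Suppose that functions $A_j$ and a setting-independent distribution $\mu$ give outcome probabilities $L$ with*

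$$L(\mathbf a|\mathbf u)\ge w\,P(\mathbf a|\mathbf u)\quad\text{for all }\mathbf a,\mathbf u,\tag{3}$$

*where $w>0$. Then there is a model with $W\ge w$, $I\le\log_2(1/w)$ and $F\le1/w-1$.*

*Proof.* Let $\mathbf A=(A_j(u_j,\lambda))_j$, and define

$$d\rho_{\mathbf u}=f_{\mathbf u}\,d\mu,\qquad f_{\mathbf u}(\lambda)=\frac{P(\mathbf A|\mathbf u)}{L(\mathbf A|\mathbf u)}.\tag{4}$$

The denominator is positive almost surely, and (3) shows that $P$ vanishes wherever $L$ does. Hence $\rho_{\mathbf u}$ is a probability measure that reproduces $P$. Also $f_{\mathbf u}\le1/w$, so $W\ge w$.

The mutual information is at most the average relative entropy of $\rho_{\mathbf u}$ with respect to $\mu$, which is at most $\log_2(1/w)$. Finally,

$$\tfrac12\int|f_{\mathbf u}-f_{\mathbf u'}|\,d\mu=\int\max(f_{\mathbf u},f_{\mathbf u'})\,d\mu-1\le1/w-1.\qquad∎$$

Two elementary facts will be used. First,

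$$0\le\cos(\pi t/2)\le1-t^2\qquad(|t|\le1).\tag{5}$$

Second, call a nonnegative function on the circle **symmetric decreasing** if it is even and nonincreasing on $[0,\pi]$. A convolution of such functions is again symmetric decreasing. Indeed, decomposition into level sets reduces this to two arcs, whose overlap does not increase as their centers move apart. Integrals and convolutions on the circle are taken with the measure $d\varphi/2\pi$.

## B. The instructions carried by the quanta

The HV has three independent parts:

- angles $\varphi_1,\dots,\varphi_n$, uniform subject to $\sum_j\varphi_j=0 \pmod{2\pi}$;
- a uniform sign $b$;
- a scale variable $y$, specified below.

Let $\sigma(z,y)\in[-1,1]$ be odd in $z$, and write $\sigma_j=\sigma(z_j,y)$. The instruction for detector $j$ is

$$A_j=+1\iff \operatorname{dist}(\theta_j,\varphi_j)<\frac\pi2\,(1+b\sigma_j),\tag{6}$$

where the distance is measured on the circle. On the equator this is a half-circle rule, and tilting the dial widens or narrows the arc. Reversing $u_j$ reverses $A_j$ almost surely. It is therefore enough to prove (3) for the outcome $+\cdots+$.

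Let $h_\sigma$ be twice the indicator of the arc $|\varphi|<\pi(1+\sigma)/2$. Its mean is $1+\sigma$, and its $k$th Fourier coefficient is $\frac{2}{\pi k}\sin\frac{k\pi(1+\sigma)}2$. Since $2^nL(+\cdots+|\mathbf u)$ is the average of $(h_{b\sigma_1}*\cdots*h_{b\sigma_n})(\Theta)$, averaging over $b$ gives

$$2^nL(+\cdots+|\mathbf u)=\mathbb E_y\big[D(\sigma)+T(\sigma,\Theta)\big],\qquad T(\sigma,\Theta)=K\sum_{k\ge1}\frac{t_k\cos k\Theta}{k^n}.\tag{7}$$

Here, with $s_j=\pi\sigma_j/2$,

$$t_k=\begin{cases}(-1)^{n(k-1)/2}\prod_j\cos ks_j,&k\text{ odd},\\ \prod_j\sin ks_j,&k\text{ and }n\text{ even},\\ 0,&k\text{ even and }n\text{ odd}.\end{cases}\tag{8}$$

Put $Q(\Theta)=T(0,\Theta)$, so that $Q(0)=\varepsilon_n$. Throughout, $\Theta=\pi\tau/2$.

## C. Three quanta

Let $y$ have density $\frac9{16}y^3$ on $0<y<\sqrt{8/3}$. Given $z$, let $\alpha\in[0,\sqrt5-1]$ be the unique solution of $\alpha-\alpha^3/8=|z|$, and set

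$$\sigma(z,y)=\operatorname{sgn}(z)\,\min(1,\alpha/y).\tag{9}$$

**Proposition 2.** *For $n=3$, the instructions (6) and (9) satisfy $L\ge\frac34P$.*

*Proof.* Order the detectors so that $\alpha_1\ge\alpha_2\ge\alpha_3$, and put

$$x_j=\alpha_j^2/2\le3-\sqrt5,\qquad X=x_1+x_2+x_3,\qquad \bar T=\mathbb E_yT.$$

Since $1-z_j^2=(1-x_j)^2-x_j^3/8$, we have $r_j\le1-x_j$.

*Step 1: the two-detector terms.* For $\alpha\ge\beta$ in $[0,\sqrt5-1]$, splitting the integral at $y=\beta$ and $y=\alpha$ gives

$$\mathbb E\big[\min(1,\alpha/y)\min(1,\beta/y)\big]=\tfrac34\alpha\beta-\tfrac3{32}\alpha^3\beta-\tfrac3{64}\beta^4 .$$

Consequently, for $i<j$,

$$\mathbb E[\sigma_i\sigma_j]-\tfrac34z_iz_j=\operatorname{sgn}(z_iz_j)\,\Delta_{ij},\qquad \Delta_{ij}=\tfrac3{256}\,\alpha_j^3\,(8\alpha_i-\alpha_i^3-4\alpha_j).$$

Because $\alpha_i^2<8/3$, this expression is nonnegative and nondecreasing in both arguments on the region $\alpha_j\le\alpha_i$. Thus $\Delta_{12}\ge\Delta_{13}\ge\Delta_{23}\ge0$. At most two of the three signs are negative, and if exactly two are, the third is positive. The sum of the three signed terms is therefore at least $-(\Delta_{12}+\Delta_{13}-\Delta_{23})$.

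Put $g=(8\alpha_1-\alpha_1^3)-(8\alpha_2-\alpha_2^3)\ge0$. Then $\Delta_{13}-\Delta_{23}=\frac3{256}\alpha_3^3g$, so $\Delta_{12}+\Delta_{13}-\Delta_{23}$ is largest when $\alpha_3=\alpha_2$. After that substitution, its derivative in $\alpha_2$ is $\frac{18}{256}\alpha_2^2g\ge0$. It is thus at most its value at $\alpha_3=\alpha_2=\alpha_1$, namely

$$v=\tfrac3{16}x_1^2-\tfrac3{32}x_1^3<0.068 .\tag{10}$$

The integral above also gives $\mathbb E[\sigma_1^2]=\frac34z_1^2+v$.

For three quanta, $D(z)=1+\sum_{i<j}z_iz_j$. Hence (2) and (7) give

$$8\big(L-\tfrac34P\big)\ge\tfrac14-v+\bar T-\tfrac34R\cos\Theta .$$

Both $\bar T$ and $\cos\Theta$ are even in $\Theta$ and change sign under $\Theta\to\Theta+\pi$. It remains to prove

$$\big|\bar T-\tfrac34R\cos\Theta\big|\le\tfrac14-v\qquad(0\le\Theta\le\pi/2).\tag{11}$$

*Step 2: the upper side of (11).* Here $K=16/\pi^3<0.52$, and the terms with $k\ge3$ in (7) contribute less than $0.028$ in total. By (5),

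$$\mathbb E[t_1]\le1-\mathbb E[\sigma_1^2]\le\tfrac14+\tfrac34r_1^2 .$$

Also $R\ge r_1^3$, and $0.39r^2-0.75r^3<0.016$ for all $r\ge0$. Therefore

$$\bar T-\tfrac34R\cos\Theta\le(0.13+0.39r_1^2-0.75r_1^3)\cos\Theta+0.028<0.174<\tfrac14-v .$$

*Step 3: a family of lower bounds on $\bar T$.* By (8),

$$T=\tfrac12\big[C(\Theta)-C(\pi-\Theta)\big],\qquad C=h_{\sigma_1}*h_{\sigma_2}*h_{\sigma_3}.$$

The function $C$ is symmetric decreasing, so $T\ge0$ for $0\le\Theta\le\pi/2$.

Next, $q(t)=Q(\pi t/2)$ is the Fourier series of the function that equals $(1-t^2)/2$ on $[-1,1]$ and satisfies $q(t+2)=-q(t)$. It is continuously differentiable with $q''\ge-1$ piecewise, so $q(t)\ge(1-t^2)/2$ for every real $t$. Formula (8) shows that $T$ is the average of $q(\tau\pm\sigma_1\pm\sigma_2\pm\sigma_3)$ over the eight sign choices. With $\nu=1-\tau^2$, it follows that

$$T\ge\tfrac12\Big(\nu-\sum_j\sigma_j^2\Big)\ge\frac\nu2-\frac X{y^2}.$$

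Fix $\gamma\in[0,1]$. Use this bound when $y^2\ge8\gamma/3$, and use $T\ge0$ otherwise. The first event has probability $1-\gamma^2$, and the integral of $y^{-2}$ over it is $\frac34(1-\gamma)$. Hence

$$\bar T\ge\tfrac12(1-\gamma^2)\,\nu-\tfrac34(1-\gamma)X.\tag{12}$$

*Step 4: the lower side of (11).* If $X>1.15$, then $\frac34R\le\frac34(1-X/3)^3<0.177<\frac14-v$, and $\bar T\ge0$ is enough.

Suppose $X\le1.15$. Since $R\cos\Theta\le\nu\prod_j(1-x_j)$, it suffices to choose $\gamma\in[0,1]$ so that

$$\Phi(\nu)=\tfrac12(1-\gamma^2)\nu-\tfrac34(1-\gamma)X-\tfrac34\nu\prod_j(1-x_j)+\tfrac14-v$$

is nonnegative on $[0,1]$. This function is affine in $\nu$, so only the endpoints matter. Writing $\gamma=\frac34X+\delta$ and expanding gives the identities

$$\Phi(0)=\big(\tfrac34X-\tfrac12\big)^2+\tfrac34X\delta-v,$$

$$\Phi(1)=\tfrac3{32}\big[(x_1-x_2-x_3)^2+2(x_2-x_3)^2+x_1^3\big]+\tfrac34x_1x_2x_3-\tfrac12\delta^2 .$$

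If $X\le1/3$, take $\delta=0$. Then $\Phi(1)\ge0$ and $\Phi(0)\ge\frac1{16}-\frac1{48}>0$.

If $1/3<X\le1.15$, take $\delta=x_1^2/(4X)$. Then $\frac34X\delta=\frac3{16}x_1^2\ge v$, so $\Phi(0)\ge0$. Since $x_1\le X\le3X^2$, we also have $\frac12\delta^2\le\frac3{32}x_1^3$, so $\Phi(1)\ge0$.

This last choice is admissible. For $X\le1$ it gives $\gamma\le X\le1$. For $1<X\le1.15$, the bound $x_1^2<0.6$ gives $\gamma\le\frac34X+0.15/X<1$. ∎

## D. Four or more quanta

A simpler scale variable now suffices. Let $y=1$ with probability $w_n$ and $y=0$ otherwise, and set

$$\sigma(z,y)=yz.\tag{13}$$

**Proposition 3.** *For $n\ge4$, the instructions (6) and (13) satisfy $L\ge w_nP$.*

*Proof.* By (7),

$$2^nL=w_n\big[D(z)+T(z,\Theta)\big]+(1-w_n)\big[1+Q(\Theta)\big].$$

Put $\eta=(1-w_n)/w_n$, so that $\eta=1-(1+\eta)\varepsilon_n$. The term $D(z)$ cancels against (2), and the claim becomes

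$$G:=R\cos\Theta-T(z,\Theta)-\eta\,Q(\Theta)\le\eta.\tag{14}$$

For $n\ge4$ we have $K<1/3$, $\zeta(n)-1<1/12$ and $0<\varepsilon_n\le1/3$. In particular, $1/2\le\eta<1$. Put $Z=\sum_jz_j^2$.

*Step 1: settings far from a perfect correlation.* The terms with $k\ge2$ contribute at most $(1+\eta)K(\zeta(n)-1)\le\eta/12$ to $G$. Therefore

$$G\le(R-Kt_1-\eta K)\cos\Theta+\eta/12,$$

where $0\le t_1\le R$ by (5). This proves (14) in three cases.

- If $\cos\Theta\le0$, then $G\le\eta K+\eta/12<\eta$.
- If $\cos\Theta>0$ and $R\cos\Theta\le1/e$, then $G\le1/e+\eta/12<\eta$.
- If $\cos\Theta>0$, $n=4$ and $Z>1$, then $R\le(1-Z/4)^2\le9/16$. Since $\eta=1/2$ and $K>0.32$, this gives $G\le\frac9{16}-0.16+\frac1{24}<\eta$.

Since $G$ is even and periodic in $\Theta$, we may assume $0\le\tau<1$ in the remaining cases.

*Step 2: $n\ge5$ and $R\cos\Theta>1/e$.* Put $d=\tau^2+Z/2$. By (5), $R\cos\Theta\le e^{-d}$, so $d<1$.

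Each $t_k\cos k\Theta$ differs from its value at $z=0,\ \Theta=0$ by at most $\frac{k^2}{2}\big(\Theta^2+\sum_js_j^2\big)$. For odd $k$, this follows from $1-\prod_i c_i\le\sum_i(1-c_i)$ for $c_i\in[-1,1]$. For even $k$, it follows from $|\sin ks_1\sin ks_2|\le k^2(s_1^2+s_2^2)/2$. Summing over $k$ gives

$$|T-\varepsilon_n|\le\kappa(\tau^2+Z),\qquad|Q-\varepsilon_n|\le\kappa\tau^2,\qquad\kappa=(2/\pi)^{n-2}\zeta(n-2)<0.311 .$$

For $0\le d\le1$ we have $1-e^{-d}\ge(1-1/e)d\ge2\kappa d$. Thus

$$G\le e^{-d}+2\kappa d-(1+\eta)\varepsilon_n\le1-(1+\eta)\varepsilon_n=\eta .$$

*Step 3: $n=4$ and $Z\le1$.* Let $\omega_1,\dots,\omega_4$ be independent uniform signs. Put $p=\prod_j\omega_j$, $Y=\sum_j\omega_jz_j$ and $t=\tau+Y$. Then $|Y|\le2$ and $|t|\le3$.

By (8), $T$ is the expectation of $K\sum_k p^{k+1}k^{-4}\cos(k\pi t/2)$. The standard formula

$$\sum_{k\ge1}\frac{\cos k\phi}{k^4}=\frac{\pi^4}{90}-\frac{\pi^2\phi^2}{12}+\frac{\pi|\phi|^3}{12}-\frac{\phi^4}{48}\qquad(|\phi|\le2\pi)$$

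evaluates this series as

$$\tfrac{16}{45}-\tfrac23t^2+\tfrac13|t|^3-\tfrac1{24}t^4\qquad\text{if }p=1,$$

$$\tfrac{14}{45}-\tfrac13t^2+\tfrac1{24}t^4-\tfrac23(|t|-2)_+^3\qquad\text{if }p=-1.$$

For either value of $p$, we have $\mathbb E[Y^2|p]=Z$ and $\mathbb E[t^2|p]=\tau^2+Z$. Also $\mathbb E[pt^4]=24\prod_jz_j$. Hence

$$T=\tfrac13-\tfrac12(\tau^2+Z)-\prod_jz_j+\tfrac16\mathbb E\big[|t|^3\,\big|\,p=1\big]-\tfrac13\mathbb E\big[(|t|-2)_+^3\,\big|\,p=-1\big].$$

Setting $z=0$ gives $Q=\frac13-\frac12\tau^2+\frac16\tau^3$. The last three terms of $T$ are estimated as follows.

- The arithmetic-geometric mean inequality gives $|\prod_jz_j|\le Z^2/16$.
- Convexity gives $\mathbb E[|t|^3|p=1]\ge(\tau^2+Z)^{3/2}\ge Z^{3/2}+\frac32\sqrt Z\,\tau^2$.
- Since $(2-\tau)(2-|Y|)\ge0$, we have $(|t|-2)_+\le\tau|Y|/2$. The last expectation is thus at most $\tau^3Z/4\le\tau^3/4$.

Finally, $R\cos\Theta\le(1-Z/4)^2(1-\tau^2)$. Combining these bounds gives

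$$\tfrac12-G\ge\Big(\frac{Z^{3/2}}6-\frac{Z^2}8\Big)+\tau^2\Big(\frac14+\frac{\sqrt Z}4-\frac Z2+\frac{Z^2}{16}\Big).$$

Both brackets are nonnegative for $Z\le1$. ∎

Propositions 2 and 3, together with Lemma 1, prove part (a) of the theorem.

## E. No smaller arrangement is possible

The lower bound uses the Riesz rearrangement inequality on the circle [10]. For bounded measurable $g,g'\ge0$ and a measurable set $E$,

$$\int_E g*g'\le\int_{E^\#}g^\#*g'^\#.\tag{15}$$

Here $E^\#$ is the centered arc with the same measure as $E$, and $g^\#$ is the symmetric decreasing function equimeasurable with $g$.

**Lemma 4.** *If $f_1,\dots,f_n$ are measurable, take values in $[-1,1]$ and have mean zero, then $(f_1*\cdots*f_n)(0)\le\varepsilon_n$.*

*Proof.* For symmetric decreasing $h$, write $g\prec h$ if $\int_Eg\le\int_{E^\#}h$ for every $E$. Decomposing into level sets then gives $\int g^\#\psi\le\int h\psi$ for every symmetric decreasing $\psi$.

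Suppose $g\prec h$ and $g'\prec h'$. Applying (15), and then this observation twice, gives

$$\int_Eg*g'\le\int g^\#\,(1_{E^\#}*g'^\#)\le\int g'^\#\,(1_{E^\#}*h)\le\int_{E^\#}h*h'.$$

Thus $g*g'\prec h*h'$. Each $1+f_j$ has mean 1 and lies in $[0,2]$, so $1+f_j\prec h_0$. By induction,

$$1+f_1*\cdots*f_n\prec h_0*\cdots*h_0=1+Q.$$

Both sides are continuous. Shrinking the arc $E$ to the point 0 proves the claim. ∎

Now fix an integer $m>n$ and consider the following finite game.

1. Choose $\chi\in\{0,\pi\}$ uniformly, and choose angles uniformly subject to their sum being $\chi$ modulo $2\pi$.
2. Round each angle to the nearest multiple of $\pi/m$, and use it as an equatorial setting.
3. Count a win if $\prod_ja_j=\cos\chi$.

The rounded settings determine $\chi$. By (2), the GHZ state wins with probability $p_m\ge\cos^2(n\pi/4m)$, which tends to 1 as $m\to\infty$.

For a fixed $\lambda$, let $B_j(\varphi)$ be the answer of detector $j$ as a function of the unrounded angle, and put $f_j(\varphi)=\frac12[B_j(\varphi)-B_j(\varphi+\pi)]$. The probability of winning minus that of losing is $(f_1*\cdots*f_n)(0)$. By Lemma 4, any HV that is independent of the settings wins with probability at most $w_n$.

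Take any model. If $w\rho_{\mathbf u}\le\mu$ for all $\mathbf u$, then an HV drawn from $\mu$ wins with probability at least $wp_m$. Hence $wp_m\le w_n$, and letting $m\to\infty$ gives $W\le w_n$.

Next, winning has probability $p_m$ under the joint law of $(\mathbf u,\lambda)$, and probability at most $w_n$ under the product of the marginals. For large $m$, the data-processing inequality for relative entropy therefore gives

$$I\ge p_m\log_2\frac{p_m}{w_n}+(1-p_m)\log_2\frac{1-p_m}{1-w_n}.$$

The right side tends to $\log_2(1/w_n)$.

The bound $F\ge1/3$ for $n=3$ is known [6], and its proof is short. Take densities $f^{(1)},\dots,f^{(4)}$ for Mermin's four combinations with respect to a common measure. Every $\lambda$ violates one of the four parities, so at almost every $\lambda$ one density vanishes. Hence $\sum_{i<j}|f^{(i)}-f^{(j)}|\ge\sum_if^{(i)}$. Integrating gives $12F\ge4$. This completes part (b). ∎

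# III. Results

Table 1 lists the exact values.

| Quanta $n$ | Largest kept fraction $w_n$ | Least information (bits) | Classical winning probability for Mermin's $X/Y$ game [6] |
|---|---|---|---|
| 3 | 3/4 | 0.415 | 3/4 |
| 4 | 2/3 | 0.585 | 3/4 |
| 5 | 29/48 | 0.727 | 5/8 |
| 6 | 17/30 | 0.819 | 5/8 |

**Table 1.** Exact costs for all spin measurements, with the two-setting Mermin game for comparison.

For three quanta, the whole continuum of directions costs no more than Mermin's four combinations, in any of the three measures. For every $n$ the information is below one bit. It approaches one bit exponentially fast, since $\varepsilon_n\sim2(2/\pi)^n$.

The inequality $L\ge w_nP$ has two further consequences for Bell tests made with any finite number of spin measurements on $|GHZ_n\rangle$.

*1) Every Bell expression with nonnegative coefficients on the probabilities has a quantum value at most $1/w_n$ times its local bound.* This follows by multiplying (3) by the coefficients and summing. For $n=3$ the factor is $4/3$, so no game played with these measurements has a larger winning ratio than Mermin's. Reference [8] proved this for parity games that the GHZ state wins with certainty.

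*2) The statistical strength of any such test is at most $\log_2(1/w_n)$ bits per shot.* Statistical strength is the relative entropy from the quantum probabilities to the closest local ones, averaged over the settings [11]. The bound follows from $P/L\le1/w_n$.

Both bounds are attained by Mermin's test for $n=3$, and are approached by the games of Section II E for every $n$.

# IV. DISCUSSION

**A. Why three quanta need their own instructions.**

The two-valued scale (13) fails for $n=3$. Take $\Theta=0$ and $z_1=z_2=z_3=z$ with $0<z<1/3$. Then $T=(1-3z^2)/2$, and (14) would require $(1-z^2)^{3/2}\le1-\frac32z^2$, which is false. The two sides agree to second order, so the failure is of order $z^4$.

The distribution used in (9) corrects this. However small the tilt, it turns the arc into the whole circle or the empty set with probability of order $z^4$.

**B. Can the arrangement be made before each shot?**

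It can, provided the settings come from a common assistant. Let $p(\mathbf u)$ be the desired finitely supported distribution of settings. Prepare $\lambda$ from $\sum_{\mathbf u}p(\mathbf u)\rho_{\mathbf u}$, and let the assistant select $\mathbf u$ with probability proportional to $p(\mathbf u)f_{\mathbf u}(\lambda)$. By Bayes' rule, the settings then have distribution $p$ and the outcomes have the quantum probabilities. No detector needs to know another's setting.

Separate assistants that are independent given $\lambda$ form a more restricted class [12]. The lower bounds apply to that class, but their attainment within it is not claimed.

The theorem extends to all two-outcome qubit measurements, since each is a spin measurement followed by local randomization. It does not cover general measurements with more outcomes, and it does not determine the least $F$ for $n\ge4$.

# V. CONCLUSION

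The arranged relations of [2] need not be total, and they need not be limited to four setting combinations. One local deterministic model reproduces every spin measurement on the three-qubit GHZ state with $F=1/3$ and $\log_2(4/3)$ bits, and neither number can be lowered. For every $n\ge3$, the least information is exactly $\log_2(1/w_n)$ and the largest kept fraction is exactly $w_n$. These values say how much correlation with the settings a superdeterministic explanation must supply. They are not evidence that such a correlation exists.

# VI. REFERENCES

[1] N. D. Mermin, "Quantum mysteries revisited," Am. J. Phys. **58**, 731 (1990).

[2] J. C. Moreno, "Hidden variables in Mermin's GHZ machine with quantum-assistance: an introduction to quantum superdeterminism," arXiv preprint (December 2021).

[3] M. J. W. Hall, "Local deterministic model of singlet state correlations based on relaxing measurement independence," Phys. Rev. Lett. **105**, 250404 (2010).

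[4] M. J. W. Hall, "Relaxed Bell inequalities and Kochen-Specker theorems," Phys. Rev. A **84**, 022102 (2011).

[5] J. Barrett and N. Gisin, "How much measurement independence is needed to demonstrate nonlocality?" Phys. Rev. Lett. **106**, 100406 (2011).

[6] A. Alai, "Exact minimum measurement dependence for faithful local deterministic models of multipartite GHZ-Mermin correlations," arXiv:2608.00124v3 (2026).

[7] Wang, Yao and Chen (2026), as reported in [6].

[8] T. Bannink, J. Briët, H. Buhrman, F. Labib and T. Lee, "Bounding quantum-classical separations for classes of nonlocal games," arXiv:1811.11068.

[9] J. Cai et al., "Generalized Mermin inequalities for benchmarking large-scale GHZ states," arXiv:2607.23574 (2026).

[10] A. Baernstein II, "Convolution and rearrangement on the circle," Complex Variables Theory Appl. **12**, 33 (1989); see also R. Friedberg and J. M. Luttinger, Arch. Rational Mech. Anal. **61**, 45 (1976).

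[11] W. van Dam, R. D. Gill and P. D. Grünwald, "The statistical strength of nonlocality proofs," IEEE Trans. Inf. Theory **51**, 2812 (2005).

[12] M. J. W. Hall and C. Branciard, "Measurement-dependence cost for Bell nonlocality: causal versus retrocausal models," Phys. Rev. A **102**, 052228 (2020).
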